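\documentclass[11pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\PP}{{\mathbf P}}
\newcommand{\ZZ}{{\mathbf Z}}
\newcommand{\QQ}{{\mathbf Q}}
\newcommand{\CC}{{\mathbf C}}
\newcommand{\HH}{{\mathcal H}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\ord}{ord}

\title[Oguiso's theorems on quartic K3 surfaces]{Short proofs of Oguiso's theorems on quartic K3 surfaces and Cremona transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Oguiso found a quartic K3 surface with automorphism group $\ZZ_2*\ZZ_2*\ZZ_2$ whose automorphisms all extend to Cremona transformations in every quartic model, and one with automorphism group $\ZZ$ for which only the identity ever extends. We give short proofs of both results. The first rests on a quadratic identity, the second on a degree count for the Jacobian determinant.
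\end{abstract}

\maketitle

\section{Introduction}

All varieties in this note are complex. Let $S \subset \PP^3$ be a smooth quartic surface. An automorphism $g$ of $S$ is said to be {\it derived from} a subgroup $\Gamma$ of the Cremona group $\Bir(\PP^3)$ if some $\varphi \in \Gamma$ satisfies $\varphi_*S = S$ and $\varphi|S = g$. Gizatullin asked:

\begin{question}\label{gizatullin}
Are all automorphisms of a smooth quartic surface derived from $\Bir(\PP^3)$?
\end{question}

Oguiso showed in \cite{Og13} that the answer is no. Since a K3 surface may have many quartic models, he then considered all of them at once, and proved that both extremes occur (\cite[Theorems 1.7, 1.8]{Og12}). Our purpose is to give simpler proofs of these two theorems. Embeddings into $\PP^3$ are counted up to $\Aut(\PP^3)$.

\begin{theorem}\label{main1}
Some smooth quartic surface $S \subset \PP^3$ of Picard number $3$ has the following properties.
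\begin{enumerate}
\item $\Aut(S) \simeq \ZZ_2 * \ZZ_2 * \ZZ_2$.
\item All automorphisms of $S$ are derived from $\Bir(\PP^3)$, and only the identity is derived from $\Aut(\PP^3)$.
\item There are infinitely many embeddings $S \to \PP^3$, and in each of them all automorphisms of $S$ are derived from $\Bir(\PP^3)$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{main2}
Some K3 surface $S$ of Picard number $2$ has the following properties.
\begin{enumerate}
\item $\Aut(S) \simeq \ZZ$.
\item There are infinitely many embeddings $S \to \PP^3$.
\item In each embedding $S \to \PP^3$, only the identity of $S$ is derived from $\Bir(\PP^3)$.
\end{enumerate}
\end{theorem}

Theorem (\ref{main1}) is proved in Section 3. We keep Oguiso's surface, a generic quartic containing two skew lines, and his plan: three involutions generate a group which is transitive on the very ample classes of square $4$. In \cite{Og12}, the only earlier proof known to us, this requires computing Mordell--Weil groups, finding a fundamental domain in the nef cone, and listing case by case the classes of square $4$ in that domain. We need none of these steps. In suitable coordinates the intersection form is $pq-5u^2$, the involutions act like the steps of Gauss reduction, and the identity (\ref{key}) shows that only one very ample class of square $4$ is reduced.

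The difficulty in Theorem (\ref{main2}) lies in the following case of a theorem of Takahashi (\cite[Theorem 2.3, Remark 2.4]{Ta98}), which is quoted in \cite{Og12}.

\begin{theorem}\label{takahashi}
Let $S \subset \PP^3$ be a smooth quartic surface. Suppose that each irreducible curve $C \subset S$ of degree less than $16$ is, as a divisor on $S$, cut out by a surface in $\PP^3$. Then each $\varphi \in \Bir(\PP^3)$ with $\varphi_*S = S$ is linear.
\end{theorem}

The appendix of \cite{Og17} deduces this from a resolution of $\varphi$ and the logarithmic Noether--Fano inequality of \cite{Ta98}. Paiva and Quedo \cite{PQ23} also rely on Takahashi's theorem to treat quartics of Picard number $2$ and large discriminant. Araujo, Paiva and Zikas \cite{APZ24} obtain a much better bound on the discriminant, which we do not recover, by the volume preserving Sarkisov program. That method is extended to other Fano threefolds in \cite{AGP26}.

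In Section 4 we prove Theorem (\ref{takahashi}) directly from the polynomials defining $\varphi$, by one local computation and B\'ezout's theorem. No resolution, singularities of pairs or minimal model theory is used. The argument is an elementary version of the Noether--Fano method. In the language of \cite{ACM23}, its first step says that $\varphi$ is volume preserving, a fact proved there in greater generality. The rest of Theorem (\ref{main2}) follows from Pell's equation and Oguiso's discriminant estimate.

\medskip

{\bf Notation.} K3 surfaces are smooth and projective. We write $x \cdot y$ for the intersection form on the N\'eron--Severi lattice $\NS(S) = {\rm Pic}(S)$, and $N^*$ for the dual of a lattice $N$. The set of very ample classes of square $4$ on $S$ is denoted by $\HH(S)$. For a class $H$ with $H^2 = 4$ we put
$$\delta_H(x) := (H \cdot x)^2 - 4x^2 .$$
Our reference for the general theory of K3 surfaces is \cite{Hu16}.

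\section{Preliminaries.}

The first two propositions are standard.

\begin{proposition}\label{torelli}
Let $N$ be an even lattice of signature $(1, \rho -1)$, $\rho \le 10$, such that $N^*/N$ is not killed by $2$. Then there is a K3 surface $S$ with $\NS(S) \simeq N$ for which $g \mapsto g^*$ is a bijection from $\Aut(S)$ to the group of isometries of $\NS(S)$ that preserve the ample cone and act as $\pm 1$ on $\NS(S)^*/\NS(S)$.
\end{proposition}

\begin{proof}
The lattice $N$ embeds primitively in the K3 lattice $\Lambda$ (\cite[Corollary 2.9]{Mo84}). Put $T = N^{\perp}$. The periods orthogonal to $N$ form a non-empty open subset of a smooth quadric in $\PP(T \otimes \CC)$. Choose one outside the following countably many proper linear subspaces: the hyperplanes $t^{\perp}$ with $0 \ne t \in T$, and the eigenspaces of the isometries of $T$ other than $\pm 1$. By the surjectivity of the period map, it is the period of a K3 surface $S$. Then $\NS(S) = N$, and the only Hodge isometries of $T$ are $\pm 1$.

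An isometry of $N$ and the isometry $\epsilon = \pm 1$ of $T$ glue to an isometry of $\Lambda$ exactly when the former acts as $\epsilon$ on $N^*/N$ (\cite[Corollary 1.5.2]{Ni79}). By our hypothesis this holds for at most one $\epsilon$. It remains to apply the global Torelli theorem (\cite[Chapter 7, Theorem 5.3]{Hu16}): each Hodge isometry of $H^2(S, \ZZ)$ preserving the ample cone is induced by a unique automorphism.
\end{proof}

\begin{proposition}\label{k3}
Let $S$ be a K3 surface.
\begin{enumerate}
\item Taking the hyperplane class identifies the embeddings $S \to \PP^3$, up to $\Aut(\PP^3)$, with the elements $H \in \HH(S)$. For $m > 0$, each member of $|mH|$ is cut out by a surface of degree $m$.
\item A nef class $H$ with $H^2 = 4$ is very ample if $\delta_H(x) \ge 9$ for all $x \in \NS(S) \setminus \ZZ H$.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (1) follows from adjunction, Riemann--Roch and the vanishing of $H^1(\PP^3, {\mathcal O}(m-4))$. By Saint-Donat's criterion (\cite{SD74}, in the form \cite[Theorem 5]{Mr84}), a nef class $H$ of square $4$ is very ample unless some irreducible curve $C$ has $(H \cdot C, C^2) = (1,0)$, $(2,0)$ or $(0,-2)$. As in \cite{PQ23}, we note that $\delta_H(C)$ would then be $1$, $4$ or $8$. This gives (2).
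\end{proof}

Now let $S \subset \PP^3$ be a smooth quartic containing a line $L$. The planes through $L$ cut out residual cubics, which form the base point free pencil $|H-L|$. Let $K = \CC(\PP^1)$ be the function field of this pencil. Its generic member is a smooth cubic $E_K \subset \PP^2_K$. For $r \in E_K(K)$, let $\tau_r$ be the involution sending $P \in E_K$ to the third point of $E_K$ on the line through $r$ and $P$. Birational self-maps of K3 surfaces are regular, so $\tau_r$ is an element of order $2$ of $\Aut(S)$. It extends to a classical de Jonqui\`eres involution:

\begin{lemma}\label{extend}
The involution $\tau_r$ is derived from $\Bir(\PP^3)$.
\end{lemma}

\begin{proof}
Take affine coordinates $x, y$ on $\PP^2_K$ such that the lines $x = {\rm const}$ pass through $r$. Then $E_K$ has an equation $a y^2 + b y + c = 0$ with $a, b, c \in K[x]$ and $a \ne 0$. The involution $(x,y) \mapsto (x, -y-b/a)$ restricts to $\tau_r$. It is a Cremona transformation because $K(x,y) = \CC(\PP^3)$.
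\end{proof}

\section{Proof of Theorem (\ref{main1}).}

Let $N = \ZZ H \oplus \ZZ L \oplus \ZZ M$ be the lattice with
$$H^2 = 4, \quad H \cdot L = H \cdot M = 1, \quad L^2 = M^2 = -2, \quad L \cdot M = 0 .$$
Then
\begin{equation}\label{delta}
\delta_H(aH+bL+cM) = 8(b^2+c^2) + (b+c)^2 .
\end{equation}
Hence $H^{\perp}$ is negative definite and $N$ has signature $(1,2)$. The vector $\xi := (2H+L+M)/10$ lies in $N^*$, and $2\xi \notin N$. So Proposition (\ref{torelli}) provides a K3 surface $S$ with $\NS(S) = N$. After changing this identification by a sign and by reflections in $(-2)$-classes, we may suppose that $H$ is nef. By (\ref{delta}) and Proposition (\ref{k3}), $H$ embeds $S$ as a smooth quartic in $\PP^3$. The classes $L$ and $M$ have degree $1$ and are effective by Riemann--Roch. Thus they are lines, and they are skew as $L \cdot M = 0$.

Put $E := H-L$ and $E' := H-M$. These are the classes of smooth plane cubics. The line $M$ gives a $K$-point $m$ of the generic cubic $E_K$ of $|E|$. Let $m'$ be the third point of $E_K$ on the tangent line at $m$, and put
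$$\iota_1 := \tau_{m'}, \qquad \iota_3 := \tau_m .$$
Define $\iota_2$ in the same way as $\iota_1$, with $L$ and $M$ interchanged. We shall prove:

\begin{theorem}\label{main3}
The group $\Aut(S)$ is the free product $\langle \iota_1 \rangle * \langle \iota_2 \rangle * \langle \iota_3 \rangle$, and it acts simply transitively on $\HH(S)$.
\end{theorem}

To a class $A = aH+bL+cM$ we attach the integers
$$p := A \cdot E = 3a+3b+c, \quad q := A \cdot E' = 3a+b+3c, \quad u := a+b+c .$$
Expanding, we find
\begin{equation}\label{form}
A^2 = pq - 5u^2, \quad 2A \cdot M = 3p+q-10u, \quad 2A \cdot L = p+3q-10u .
\end{equation}
We use $(p,q,u)$ as coordinates on $N \otimes \QQ$. Thus
$$H = (3,3,1), \quad L = (3,1,1), \quad M = (1,3,1), \quad E = (0,2,0), \quad E' = (2,0,0) .$$

\begin{lemma}\label{action}
The three involutions act by
\begin{align*}
\iota_1^*(p,q,u) &= (p,\ q+20(p-u),\ 2p-u),\\
\iota_2^*(p,q,u) &= (p+20(q-u),\ q,\ 2q-u),\\
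\iota_3^*(p,q,u) &= (p,\ q,\ -u).
\end{align*}
\end{lemma}

\begin{proof}
The involution $\iota_1$ preserves the members of $|E|$ and fixes the point $m$. So $\iota_1^*$ fixes $E$ and $M$, and likewise $\iota_2^*$ fixes $E'$ and $L$. A general point of $S$ and its image under $\iota_3$ lie on a line meeting both $L$ and $M$. So $\iota_3^*$ fixes $E$ and $E'$. In each case the two fixed classes span a non-degenerate plane, and exactly one non-trivial isometry of $N \otimes \QQ$ fixes such a plane pointwise. The displayed map is such an isometry by (\ref{form}), and so is $\iota_i^*$, because $\Aut(S)$ acts faithfully on $N$.
\end{proof}

\begin{lemma}\label{transitive}
The group $\langle \iota_1, \iota_2, \iota_3 \rangle$ acts transitively on $\HH(S)$.
\end{lemma}

\begin{proof}
In a given orbit choose $A = (p,q,u)$ with $|u|$ minimal. Using $\iota_3$, we may suppose that $u \ge 0$. A smooth curve of genus one has degree at least $3$ in any projective embedding, so $p, q \ge 3$. If $u > p$, then $|2p-u| < u$, against minimality. Hence $u \le p$, and similarly $u \le q$. By the symmetry between $L$ and $M$, we may suppose that $0 \le u \le p \le q$. From (\ref{form}) we get the identity
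\begin{equation}\label{key}
A^2 = u^2 + 2u\,(A \cdot M) + (p-2u)^2 + (q-p)(p-u) .
\end{equation}
As $A \cdot M \ge 1$, this gives $4 \ge u^2+2u$, so $u \le 1$. Now $9 \le pq = 4+5u^2 \le 9$. Therefore $A = (3,3,1) = H$.
\end{proof}

The next two lemmas follow the corresponding arguments of \cite{Og12}.

\begin{lemma}\label{stabilizer}
The stabilizer of $H$ in $\Aut(S)$ is trivial.
\end{lemma}

\begin{proof}
The class $aH+bL+cM$ of a line has $\delta_H = 9$ and $4a+b+c = 1$. By (\ref{delta}), it is $L$ or $M$. So a non-trivial automorphism $g$ fixing $H$ would interchange $L$ and $M$. Then $g^*\xi = \xi$, so $g^*$ is not $-1$ on $N^*/N$. Let $\eta \in N^*$ have products $0, 1, 0$ with $H, L, M$. Then $\eta - g^*\eta = (M-L)/2 \notin N$, so $g^*$ is not $+1$ on $N^*/N$ either. This contradicts the choice of $S$.
\end{proof}

\begin{lemma}\label{free}
No non-empty reduced word in $\iota_1, \iota_2, \iota_3$ is the identity.
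\end{lemma}

\begin{proof}
Put $\lambda_1 = p-u$, $\lambda_2 = q-u$ and $\lambda_3 = u$. These forms are positive at $H$, and $\iota_i^*$ changes the sign of $\lambda_i$. An ample class $A$ has $p, q > 0$ and $p+q \ge 2\sqrt{pq} > 2u$. In other words, $\lambda_i(A) + \lambda_j(A) > 0$ for $i \ne j$. So $\lambda_j(A) < 0$ implies $\lambda_i(\iota_i^*A) < 0$ for $i \ne j$. By induction on $k \ge 1$, the form $\lambda_{i_k}$ is negative at $\iota_{i_k}^* \cdots \iota_{i_1}^*H$ whenever consecutive indices differ. Hence this class is not $H$.
\end{proof}

For $g \in \Aut(S)$, Lemma (\ref{transitive}) gives $\gamma \in \langle \iota_1, \iota_2, \iota_3 \rangle$ with $\gamma^*g^*H = H$, and then $g = \gamma^{-1}$ by Lemma (\ref{stabilizer}). Together with Lemma (\ref{free}), this proves Theorem (\ref{main3}), and so Theorem (\ref{main1})(1).

The generators are derived from $\Bir(\PP^3)$ by Lemma (\ref{extend}), while an automorphism derived from $\Aut(\PP^3)$ fixes $H$. This proves (2). By Theorem (\ref{main3}) and Proposition (\ref{k3})(1), the embeddings of $S$ are represented, without repetition, by the infinitely many maps $S \xrightarrow{\gamma} S \subset \PP^3$ with $\gamma \in \Aut(S)$. In such an embedding, $g$ acts on the image as $\gamma g \gamma^{-1}$, which is derived from $\Bir(\PP^3)$ by (2). This proves (3).

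\section{Proof of Theorem (\ref{main2}).}

We first establish Takahashi's theorem.

\begin{proof}[Proof of Theorem (\ref{takahashi})]
Let $F$ be the equation of $S$. Write $\varphi = (f_0 : \dots : f_3)$ and $\varphi^{-1} = (g_0 : \dots : g_3)$, where the $f_i$ are forms of degree $d$ without common factor and the $g_i$ are forms of degree $e$ without common factor. Define non-zero forms $Q$, $J$, $R$ by
$$F(f) = FQ, \qquad J = \det (\partial f_i/\partial x_j), \qquad g_i(f) = x_iR \quad (0 \le i \le 3).$$
Their degrees are
$$\deg Q = \deg J = 4(d-1), \qquad \deg R = de-1 .$$
We shall show that {\it $R^4$ divides $Q^e$}. Comparing degrees then gives $de - 1 \le e(d-1)$, so $e = 1$, as required.

Near a point where some $f_i$ is non-zero, $J$ is a unit times the Jacobian determinant of $\varphi$ in local coordinates, by Euler's formula. Call an irreducible surface $D$ {\it contracted} if $\dim \varphi(D) \le 1$. In that case $J$ vanishes on $D$. Otherwise, since $\varphi$ is birational, it is a local isomorphism at a general point of $D$, and no other surface has the same image. Hence $F$ does not divide $Q$, and all components of $(Q=0)$ are contracted into $S$. The components of $(R=0)$ are contracted too, because they are mapped to the common zeros of the $g_i$.

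\smallskip

{\it Step 1. The form $J$ is a constant multiple of $Q$.}
Let $D$ be a component of $(Q=0)$, let $k = \ord_D Q$, and let $C \subset S$ be the closure of $\varphi(D)$, a point or a curve. Take a general point $P \in D$. Choose analytic coordinates $s,t,z$ centered at $\varphi(P)$ in which $S = (s=0)$ and $C \subset (s=t=0)$. Near $P$ the divisor of $\varphi^*s$ is $kD$. Extracting a $k$-th root of a unit, we find a local equation $y$ of $D$ and holomorphic functions $v, w$ with
\begin{equation}\label{normal}
\varphi^*s = y^k, \qquad \varphi^*t = yv, \qquad \varphi^*z = w .
\end{equation}
Consequently
\begin{equation}\label{jacobian}
\varphi^*(ds \wedge dt \wedge dz) = k\,y^k\, dy \wedge dv \wedge dw ,
\end{equation}
so $\ord_D J \ge k$. As this holds for all $D$, the form $Q$ divides $J$. The two have the same degree, which proves the claim.

\smallskip

{\it Step 2. For $D$ and $k$ as above, $\ord_D R \le ke/4$.}
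By Step 1, $J$ is a unit times $y^k$ near $P$. So (\ref{jacobian}) shows that $y,v,w$ are local coordinates near $P$. In particular, $w$ is not constant on $D$, and $C$ is a curve.

This curve lies on a surface $T$ with $4 \deg T \le \deg C$. Indeed, we take $T = S$ if $\deg C \ge 16$, and otherwise a surface cutting out $C$ on $S$. Let $G$ be a linear combination of the $g_i$ that vanishes on no component of $T$, and let $\mu$ be its multiplicity along $C$. B\'ezout's theorem gives $\mu \deg C \le e \deg T$, and so $\mu \le e/4$.

Dehomogenize $G$ and expand it at $\varphi(P)$. By (\ref{normal}),
$$G = \sum_{i,j \ge 0} c_{ij}(z)\, s^i t^j, \qquad \varphi^*G = \sum_{i,j \ge 0} c_{ij}(w)\, v^j y^{ki+j} .$$
Some $c_{ij}$ with $i+j = \mu$ is not identically zero. Its term in $\varphi^*G$ cannot cancel: the coefficient of each power of $y$ is a polynomial in the coordinate $v$, and the exponents $j$ and $ki+j$ determine $(i,j)$. Since $R$ divides $G(f)$, we obtain
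$$\ord_D R \le \ord_D G(f) \le ki+j \le k\mu \le ke/4 .$$

\smallskip

Finally, each component of $(R=0)$ is contracted, so it is a component of $(J=0)$, and hence of $(Q=0)$ by Step 1. Step 2 now shows that $R^4$ divides $Q^e$.
\end{proof}

Fix a non-square integer $n \ge 15$. Let $N$ be the group $\ZZ[\sqrt{n}]$, made into an even lattice of signature $(1,1)$ by giving $a+b\sqrt{n}$ the self-intersection number $4(a^2-nb^2)$. The lattices used in \cite{Og12} are those with $n = \ell^2-1$, $\ell > 5$. Since $\frac14 N \subset N^*$, Proposition (\ref{torelli}) provides a K3 surface $S$ with $\NS(S) = N$. All self-intersection numbers are divisible by $4$. Hence each irreducible curve $C \subset S$ has $C^2 \ge 0$, and the ample cone is the whole positive cone.

\begin{lemma}\label{cyclic}
The group $\Aut(S)$ is infinite cyclic and acts freely on $N \setminus \{0\}$.
\end{lemma}

\begin{proof}
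Let $U$ be the group of positive units of norm $1$ in $\ZZ[\sqrt{n}]$. It is infinite cyclic, by the theory of Pell's equation, and acts freely on $N \setminus \{0\}$ by multiplication. An isometry of $N$ of determinant $1$ is determined by the image of $1$, which has norm $1$. So $U$ is the group of all isometries of determinant $1$ preserving the positive cone.

For $g \in \Aut(S)$, the isometry $g^*$ acts as $\pm 1$ on $\frac14N/N \simeq (\ZZ/4)^2$ (this subgroup of $N^*/N$ is used in a similar way in \cite[Section 3]{Og17}). Hence $\det g^* \equiv 1 \pmod 4$, and $g^* \in U$. Thus $\Aut(S)$ embeds in $U$. By Proposition (\ref{torelli}), the image contains the subgroup of $U$ acting trivially on $N^*/N$, which has finite index.
\end{proof}

\begin{lemma}\label{curves}
The set $\HH(S)$ is non-empty, and each embedding $S \to \PP^3$ satisfies the hypothesis of Theorem (\ref{takahashi}).
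\end{lemma}

\begin{proof}
Let $H$ be any ample class of square $4$; one of $\pm 1 \in N$ is such a class. It is primitive. For $x \in N \setminus \ZZ H$, the Gram determinant of $H, x$ is $-\delta_H(x)$, and therefore
$$\delta_H(x) = 16n\,[N : \ZZ H + \ZZ x]^2 \ge 240 .$$
So $H$ is very ample by Proposition (\ref{k3})(2). An irreducible curve $C$ with $H \cdot C < 16$ has $\delta_H(C) \le 15^2 < 240$. Its class is therefore a multiple of $H$, and it is cut out by a surface by Proposition (\ref{k3})(1).
\end{proof}

Lemma (\ref{cyclic}) gives Theorem (\ref{main2})(1). The infinite group $\Aut(S)$ acts freely on the non-empty set $\HH(S)$, which gives (2). Suppose that $g \in \Aut(S)$ is the restriction of $\varphi \in \Bir(\PP^3)$ in some embedding. Then $\varphi$ is linear by Lemma (\ref{curves}) and Theorem (\ref{takahashi}). So $g$ fixes the hyperplane class, and $g$ is the identity by Lemma (\ref{cyclic}). This proves (3).

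\end{document}
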